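\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Reconstruction by least squares]{Reconstruction by least squares
in the Calder\'on problem on conformally transversally anisotropic
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feizmohammadi, Krupchyk, Oksanen and Uhlmann reconstructed a continuous
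potential from its Dirichlet--to--Neumann map on any conformally
transversally anisotropic manifold whose transversal ray transform is
constructively invertible. We give a short, self-contained proof of their
theorem. The Green operators, the layer potentials and the boundary
integral equation are replaced by one orthogonal projection, and the
boundary traces of complex geometric optics solutions are never
determined. The boundary values of the potential are found by a
compactness argument.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $(M,g)$ is a compact oriented smooth Riemannian manifold with
smooth boundary, $n=\dim M\ge 3$, $\Delta=\Delta_g$, and $\nu$ is the
outward unit normal. Let $q\in C(M)$ be a potential, possibly complex
valued, for which $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. Each
$f\in H^{\frac32}(\p M)$ then gives rise to exactly one $u\in H^2(M)$ with
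\begin{equation}
\label{eq_dirichlet}
\begin{cases}
(-\Delta+q)u=0 & \text{in}\quad M^{\mathrm{int}},\\
u|_{\p M}=f,
\end{cases}
\end{equation}
and the Dirichlet--to--Neumann map is $\Lambda_{g,q}f=\p_\nu u|_{\p M}$.
Its usual extension to $H^{\frac12}(\p M)$ will not be needed.

In the anisotropic Calder\'on problem one seeks to recover $g$ from
$\Lambda_{g,0}$, up to a diffeomorphism fixing the boundary. Uniqueness
for real-analytic metrics goes back to \cite{LeeU}, \cite{LasU}. For
smooth metrics in a fixed conformal class, the complex geometric optics
method of \cite{SU} was carried over in \cite{DKSU}, \cite{DKLS} to the
following geometries.

\begin{defn}
The manifold $(M,g)$ is transversally anisotropic if
$M\subset\R\times M_0^{\mathrm{int}}$ and $g=dx_1^2+g_0$, for a compact
Riemannian manifold with boundary $(M_0,g_0)$ of dimension $n-1$, the
transversal manifold. It is conformally transversally anisotropic (CTA)
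if this holds after $g$ is multiplied by a smooth positive function.
\end{defn}

Uniqueness within a conformal class was proved in \cite{DKSU} when $M_0$
is simple, and in \cite{DKLS} when the geodesic ray transform of $M_0$ is
injective. Reconstruction procedures followed in \cite{KSU}, for $n=3$,
and in \cite{FKOU}, respectively. Recently, uniqueness without the CTA
assumption has been announced for smooth metrics \cite{OA} and for smooth
real potentials \cite{CJLT}. Those statements concern neither
reconstruction nor continuous potentials, and they are not used here.

This note gives a simpler proof of the two theorems of Feizmohammadi,
Krupchyk, Oksanen and Uhlmann \cite{FKOU}. Their hypothesis on $M_0$ is
the following.

\begin{defn}
A unit speed geodesic $\gamma:[0,\ell]\to M_0$ is non-tangential if it
meets $\p M_0$ exactly at $t=0$ and $t=\ell$, both times transversally.
The geodesic ray transform of $M_0$ is constructively invertible if there
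is a procedure which recovers every $f\in C(M_0)$ from the numbers
$\int_0^\ell f(\gamma(t))\,dt$, with $\gamma$ non-tangential.
\end{defn}

The first theorem concerns the conformal factor.

\begin{thm}[\cite{FKOU}]
\label{thm_conformal}
Suppose that $(M,g)$ is a known CTA manifold whose transversal manifold
has a constructively invertible geodesic ray transform. Then every
positive $c\in C^\infty(M)$ can be reconstructed from $\Lambda_{cg,0}$.
\end{thm}

It is a consequence of the second, which is the main result.

\begin{thm}[\cite{FKOU}]
\label{thm_potential}
Let $(M,g)$ be as in Theorem \ref{thm_conformal}. Then every $q\in C(M)$
for which $0$ is not a Dirichlet eigenvalue of $-\Delta+q$ can be
reconstructed from $\Lambda_{g,q}$.
\end{thm}

\begin{rem}
Reconstruction has the same meaning as in \cite{KSU}, \cite{FKOU}. One may
take limits, solve linear problems whose data are known, and apply the
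assumed inversion of the ray transform. Numerical stability is not
addressed.
\end{rem}

The earlier proofs of such results known to us follow the scheme of
Nachman \cite{Na} and Novikov \cite{No}. One singles out a complex
geometric optics solution by means of a Green operator, and finds its
boundary trace from an integral equation on $\p M$. In \cite{KSU} the
Green operator is defined on the infinite cylinder. In \cite{FKOU}, and
subsequently in \cite{Yan} for the biharmonic operator, it is built from a
Carleman estimate by the method of Nachman and Street \cite{NS}. That
route needs a pair of mutually adjoint Green operators, traces on the
maximal domain of $\Delta$, an extension of $\Lambda_{g,q}-\Lambda_{g,0}$
to $H^{-\frac12}(\p M)$, a single layer operator, and the unique
solvability of the integral equation.

None of these is needed below. The idea is to work with the space of
\emph{all} functions which have the Cauchy data of a solution,
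\begin{equation}
\label{eq_D}
\cD=\{w\in H^2(M):\ \p_\nu w=\Lambda_{g,q}(w|_{\p M})\}.
\end{equation}
Unlike the space of solutions, $\cD$ is known. By least squares we pick
$w\in\cD$ close to a given quasimode, with $\Delta w$ bounded, in
exponentially weighted norms. The Carleman estimate forces $w$ to be close
to the solution with the same Cauchy data. As a result, the known function
$\Delta w$ acts on a second quasimode as $qw$ does. Of complex geometric
optics solutions we use only the existence, to bound the minimum.

The other step that we simplify is the recovery of $q|_{\p M}$. In
\cite{FKOU} it rests on oscillating approximate solutions and elliptic
estimates in fractional Sobolev spaces. We observe that any orthonormal
sequence of harmonic functions whose boundary supports shrink to a point
will do.

Several ideas are borrowed. The Gaussian beams, and the differentiation in
the attenuation parameter, are used as in \cite{DKLS}, \cite{FKOU}.
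Minimizing a residual subject to Cauchy data is the quasi-reversibility
method of \cite{LL}, analyzed by Carleman estimates in \cite{KS}. There
the equation and the Cauchy data are given, while here the equation is
unknown and the Cauchy data vary. The boundary condition in \eqref{eq_D}
is that of the Krein--von Neumann extension, see \cite{BGMM}. Boundary
data with shrinking supports go back to \cite{KV}. The proofs below rely
only on textbook facts: Hilbert space theory, the trace and Rellich
theorems, elliptic regularity, and Fermi coordinates.

Section \ref{sec_ls} contains the least squares argument, and Section
\ref{sec_proof} deduces both theorems. Appendix \ref{app_boundary} treats
the boundary values. Two ingredients that \cite{FKOU} quotes from earlier
papers are also proved, for completeness: the boundary reconstruction of a
conformal factor, at the end of Appendix \ref{app_boundary}, and the
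Gaussian beam construction, in Appendix \ref{app_beams}.

\section{The least squares argument on transversally anisotropic manifolds}
\label{sec_ls}

In this section $g=dx_1^2+g_0$. Fix $R$ such that
$M\subset\Omega=(-R,R)\times M_0^{\mathrm{int}}$, and extend $q$ by zero
to $\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar
product and norm of $L^2(M)$, adding a subscript when $M$ is replaced by
another set. For $\tau\in\R$ put
\[
P_\tau=e^{\tau x_1}(-\Delta)e^{-\tau x_1}=-\Delta-\tau^2+2\tau\p_{x_1},
\qquad L_\tau=P_\tau+q.
\]
The formal adjoint of $L_\tau$ is $L_\tau^*=P_{-\tau}+\overline q$. We
begin with the standard Carleman estimate and its dual form, cf.\
\cite{BU}, \cite[Section 4]{DKSU}.

\begin{prop}
\label{prop_carleman}
Let $\tau>2R\|q\|_{L^\infty}$.
\begin{itemize}
\item[(i)] For $z\in H^2_0(M)$ we have $\|z\|\le 2R\tau^{-1}\|L_\tau z\|$.
\item[(ii)] For $F\in L^2(\Omega)$ there is $r\in H^2(M)$ with
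$L_\tau r=F$ in $M^{\mathrm{int}}$ and $\|r\|\le 2R\tau^{-1}\|F\|_\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
Let $z\in C_0^\infty(\Omega)$. The symmetric operator $\Delta+\tau^2$
commutes with the antisymmetric operator $\p_{x_1}$, so
\[
\|P_{\pm\tau}z\|_\Omega^2
=\|(\Delta+\tau^2)z\|_\Omega^2+4\tau^2\|\p_{x_1}z\|_\Omega^2 .
\]
Also $\|z\|_\Omega^2=-2\Re(x_1\p_{x_1}z,z)_\Omega
\le 2R\|\p_{x_1}z\|_\Omega\|z\|_\Omega$. Thus
$\tau\|z\|_\Omega\le R\|P_{\pm\tau}z\|_\Omega$, and absorbing the
potential gives
\[
\tau\|z\|_\Omega\le 2R\|L_\tau z\|_\Omega,\qquad
\tau\|z\|_\Omega\le 2R\|L_\tau^* z\|_\Omega .
\]
The first bound yields (i) by density. By the second, the functional
$L_\tau^*z\mapsto(z,F)_\Omega$ is well defined and has norm at most
$2R\tau^{-1}\|F\|_\Omega$. It is therefore represented by some
$r\in L^2(\Omega)$ with the same bound, and $L_\tau r=F$ in $\Omega$.
Since $P_\tau r=F-qr\in L^2(\Omega)$, interior elliptic regularity gives
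$r|_M\in H^2(M)$.
\end{proof}

We now define the reconstruction operator. For $\tau>0$ give
$L^2(M)\times L^2(M)$ the Hilbert norm $(\tau\|\xi\|^2+\|\eta\|^2)^{1/2}$,
and let $\cG_\tau$ be the closure of the subspace of pairs
\begin{equation}
\label{eq_pairs}
(\xi,\eta)=(e^{\tau x_1}w,\ e^{\tau x_1}\Delta w),\qquad w\in\cD .
\end{equation}
For $a\in L^2(M)$, the functional
\[
J(\xi,\eta)=\tau\|\xi-a\|^2+\|\eta\|^2
\]
has a unique minimizer $(\xi,\eta)$ on $\cG_\tau$, namely the orthogonal
projection of the pair $(a,0)$. We set
\[
Q_\tau a=\eta .
\]
The operator $Q_\tau$ is defined in terms of $(M,g)$ and $\Lambda_{g,q}$
alone. The next result, which is the heart of the proof, says that between
quasimodes it acts as multiplication by $q$.

\begin{prop}
\label{prop_main}
Let $a=a_\tau$ and $b=b_\tau$ in $C^\infty(\overline\Omega)$ satisfy
\begin{equation}
\label{eq_quasi}
\|a\|_\Omega+\|b\|_\Omega=\cO(1),\qquad
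\|P_\tau a\|_\Omega+\|P_{-\tau}b\|_\Omega=\cO(\tau^{1/2}),
\end{equation}
as $\tau\to\infty$. Then $(Q_\tau a,b)=(qa,b)+\cO(\tau^{-1/2})$.
\end{prop}

\begin{proof}
We first bound the minimum of $J$. Proposition \ref{prop_carleman} (ii)
provides $r\in H^2(M)$ with $L_\tau r=-L_\tau a$ and
$\|r\|=\cO(\tau^{-1/2})$. The function $e^{-\tau x_1}(a+r)$ is annihilated
by $-\Delta+q$, so it lies in $\cD$. Its pair \eqref{eq_pairs} has
$\xi=a+r$ and $\eta=q(a+r)$, and on this pair $J=\cO(1)$. Hence the
minimizer satisfies
\begin{equation}
\label{eq_min}
\|\xi-a\|=\cO(\tau^{-1/2}),\qquad \|\eta\|=\cO(1).
\end{equation}

Next let $w\in\cD$ be arbitrary, and let $u$ solve \eqref{eq_dirichlet}
with $f=w|_{\p M}$. By \eqref{eq_D}, $w$ and $u$ have the same Cauchy
data, so $z=e^{\tau x_1}(w-u)\in H^2_0(M)$. The pair \eqref{eq_pairs} of
$w$ satisfies
\[
q\xi-\eta=e^{\tau x_1}(-\Delta+q)w=L_\tau z .
\]
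Integration by parts and Proposition \ref{prop_carleman} (i) give
\[
|(q\xi-\eta,b)|=|(z,L_\tau^*b)|
\le 2R\tau^{-1}\|q\xi-\eta\|\,\|L_\tau^*b\| .
\]
The two outer expressions are continuous in $\xi,\eta\in L^2(M)$, so the
inequality between them holds on all of $\cG_\tau$. At the minimizer, its
right hand side is $\cO(\tau^{-1/2})$ by \eqref{eq_quasi} and
\eqref{eq_min}. Using \eqref{eq_min} once more, we conclude that
\[
(Q_\tau a,b)=(q\xi,b)+\cO(\tau^{-1/2})=(qa,b)+\cO(\tau^{-1/2}).\qedhere
\]
\end{proof}

\begin{rem}
The operator $Q_\tau$ is given by an explicit series. Let
$E:H^{\frac12}(\p M)\to(H^2\cap H^1_0)(M)$ be a bounded right inverse of
$\p_\nu$. Then
\[
w\mapsto w+E\big(\Lambda_{g,q}(w|_{\p M})-\p_\nu w\big)
\]
is a bounded projection of $H^2(M)$ onto $\cD$. It turns a fixed dense
sequence in $H^2(M)$ into a known dense sequence in $\cD$. The
Gram--Schmidt process, applied to the corresponding pairs
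\eqref{eq_pairs}, produces an orthonormal basis $(\xi_j,\eta_j)$ of
$\cG_\tau$, and
\[
Q_\tau a=\tau\sum_j(a,\xi_j)\,\eta_j\quad\text{in}\quad L^2(M).
\]
No a priori bound on $q$ is required.
\end{rem}

\section{Proofs of Theorems \ref{thm_potential} and \ref{thm_conformal}}
\label{sec_proof}

Our quasimodes come from the following weak form of the Gaussian beam
theorem of \cite{DKLS} (Theorem 1.4 in the arXiv version). It is proved in
Appendix \ref{app_beams}.

\begin{thm}[\cite{DKLS}]
\label{thm_beams}
Given a non-tangential geodesic $\gamma:[0,\ell]\to M_0$ and
$\lambda\in\R$, one can construct $v_s\in C^\infty(M_0)$,
$s=\tau+i\lambda$, such that, as $\tau\to\infty$,
\begin{equation}
\label{eq_beam_1}
\|v_s\|_{M_0}=\cO(1),\qquad
\|(\Delta_{g_0}+s^2)v_s\|_{M_0}=\cO(\tau^{1/2}),
\end{equation}
and
\begin{equation}
\label{eq_beam_2}
\int_{M_0}\psi|v_s|^2\,dV_{g_0}\to
\int_0^\ell e^{-2\lambda t}\psi(\gamma(t))\,dt,\qquad \psi\in C(M_0).
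\end{equation}
\end{thm}

We also recall the effect of a conformal change. For
$0<c\in C^\infty(M)$ put
\[
\rho=c^{\frac{n-2}{4}},\qquad q_c=\rho^{-1}\Delta_g\rho,\qquad
\tilde q=c^{-1}(q-q_c).
\]
From $\Delta_{cg}w=c^{-1}\rho^{-2}\dv_g(\rho^2\nabla_g w)$ we get
\begin{equation}
\label{eq_conf_1}
(-\Delta_g+q)(\rho w)=c\rho\,(-\Delta_{cg}+\tilde q)w .
\end{equation}
So $0$ is a Dirichlet eigenvalue of both operators or of neither. Since
the unit normal of $cg$ is $c^{-1/2}\nu$, we also have
\begin{equation}
\label{eq_conf_2}
\Lambda_{g,q}(\rho f)=c^{1/2}\rho\,\Lambda_{cg,\tilde q}f+(\p_\nu\rho)f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_potential}]
By \eqref{eq_conf_1} and \eqref{eq_conf_2}, applied with the known factor
that makes $M$ transversally anisotropic, we may assume that
$g=dx_1^2+g_0$.

Theorem \ref{thm_boundary} gives $q|_{\p M}$. Extend this function to a
known $q_0\in C(M)$, using a collar and a cutoff. Then $p=q-q_0$, extended
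by zero, is continuous on $\R\times M_0$, and it remains to find $p$.

Take $a=e^{-i\lambda x_1}v_s$ and $b=e^{i\lambda x_1}v_s$. Since
\[
P_{\pm\tau}(e^{\mp i\lambda x_1}v_s)
=-e^{\mp i\lambda x_1}(\Delta_{g_0}+s^2)v_s,
\]
the bounds \eqref{eq_quasi} hold. Apply Proposition \ref{prop_main}, and
then \eqref{eq_beam_2} with
$\psi=\int e^{-2i\lambda x_1}p(x_1,\cdot)\,dx_1$. This gives the
reconstruction formula
\begin{equation}
\label{eq_formula}
\lim_{\tau\to\infty}(Q_\tau a-q_0a,b)
=\int_0^\ell\!\int_\R e^{-2i\lambda(x_1-it)}p(x_1,\gamma(t))\,dx_1\,dt ,
\end{equation}
whose left hand side is known for every $\lambda\in\R$ and every
non-tangential $\gamma$.

Consider the moments $p_k=\int x_1^k\,p(x_1,\cdot)\,dx_1\in C(M_0)$. The
$k$th derivative of \eqref{eq_formula} at $\lambda=0$, divided by
$(-2i)^k$, equals
\[
\int_0^\ell p_k(\gamma(t))\,dt
+\sum_{j<k}\binom kj\int_0^\ell(-it)^{k-j}p_j(\gamma(t))\,dt .
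\]
Once $p_0,\dots,p_{k-1}$ are known, so is the ray transform of $p_k$, and
hence $p_k$ itself. By induction we obtain all the moments.

Finally, let $\phi_k(y)=\kappa_k(4R^2-y^2)^k$ be Landau's polynomials,
with $\kappa_k$ chosen so that $\int_{-2R}^{2R}\phi_k\,dy=1$. They form an
approximate identity on $[-2R,2R]$. As $p$ is continuous and vanishes for
$|x_1|\ge R$,
\[
p(x_1,x')=\lim_{k\to\infty}\int_{-R}^R\phi_k(x_1-y)\,p(y,x')\,dy,
\qquad |x_1|\le R .
\]
The integral is an explicit linear combination of
$p_0(x'),\dots,p_{2k}(x')$. We have thus found $p$, and with it $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conformal}]
We use the standard reduction, as in \cite{KSU}. Proposition
\ref{prop_boundary} gives $c$ and $\p_\nu\rho$ on $\p M$. Take $q=q_c$, so
that $\tilde q=0$. By \eqref{eq_conf_1}, $0$ is not a Dirichlet eigenvalue
of $-\Delta_g+q_c$, and by \eqref{eq_conf_2} the map $\Lambda_{g,q_c}$ is
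known. Theorem \ref{thm_potential} yields $q_c$. Then $\rho$ is the unique
solution of $(-\Delta_g+q_c)\rho=0$ with the known boundary values, and
$c=\rho^{4/(n-2)}$.
\end{proof}

\appendix

\section{Boundary reconstruction by compactness}
\label{app_boundary}

The product structure plays no role here. Fix $x_0\in\p M$. Choose real
$f_j\in C^\infty(\p M)$, supported within distance $1/j$ of $x_0$, whose
harmonic extensions $u_j$ are orthonormal in $L^2(M)$. This takes only
linear algebra. At step $j$, start from $j$ linearly independent functions
with the required support, find a nontrivial combination satisfying the
$j-1$ orthogonality conditions, and normalize it.

\begin{thm}
\label{thm_boundary}
If $q\in C(M)$ and $0$ is not a Dirichlet eigenvalue of $-\Delta+q$, then
\[
q(x_0)=\lim_{j\to\infty}
\big((\Lambda_{g,q}-\Lambda_{g,0})f_j,f_j\big)_{\p M}.
\]
\end{thm}

\begin{proof}
Being orthonormal, the $u_j$ tend weakly to zero in $L^2(M)$. Let
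$\chi\in C^\infty(M;\R)$ vanish near $x_0$. For large $j$ we have
$\chi^2u_j=0$ on $\p M$, so
$\int_M\langle du_j,d(\chi^2u_j)\rangle\,dV_g=0$. Equivalently,
\begin{equation}
\label{eq_cacc}
\|d(\chi u_j)\|=\|u_j\,d\chi\| .
\end{equation}
Thus $\chi u_j$ is bounded in $H^1(M)$, and $\|\chi u_j\|\to0$ by
Rellich's theorem. It follows that the probability measures $u_j^2\,dV_g$
converge weakly to the point mass at $x_0$.

Let $K$ be the inverse of $-\Delta+q$ with Dirichlet boundary conditions.
It is compact on $L^2(M)$, so $\|K(qu_j)\|\to0$. The solution of
\eqref{eq_dirichlet} with $f=f_j$ is $u_j-K(qu_j)$, and Green's formula
gives
\[
\big((\Lambda_{g,q}-\Lambda_{g,0})f_j,f_j\big)_{\p M}
=(qu_j,u_j)-(qK(qu_j),u_j)\to q(x_0).\qedhere
\]
\end{proof}

The same functions give the following known fact, cf.\ \cite{KSU}, which
is needed only for Theorem \ref{thm_conformal}. Normals, norms and scalar
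products are those of $g$.

\begin{prop}
\label{prop_boundary}
Let $0<c\in C^\infty(M)$ and $\rho=c^{(n-2)/4}$. The values of $c$ and
$\p_\nu\rho$ on $\p M$ can be reconstructed from $\Lambda_{cg,0}$.
\end{prop}

\begin{proof}
Let $w_j$ solve $\dv(\rho^2\nabla w_j)=0$ with boundary values $f_j$. Then
$\Lambda_{cg,0}f_j=\beta\,\p_\nu w_j$ with $\beta=c^{-1/2}$. (If the data
are given instead as the energy form of $cg$, take $\beta=c^{(n-2)/2}$.
The two conventions are equivalent once $c|_{\p M}$ is known.)

The function $w_j-u_j\in H^1_0(M)$ satisfies
\[
\dv\big(\rho^2\nabla(w_j-u_j)\big)=-\langle d\rho^2,du_j\rangle .
\]
The right hand side is bounded in $H^{-1}(M)$ because $\|u_j\|=1$. Hence
$\|dw_j-du_j\|=\cO(1)$. Since $|\Delta w_j|\le C|dw_j|$, we obtain
\begin{align*}
(\Lambda_{cg,0}f_j,f_j)_{\p M}
&=\int_M\big(\langle dw_j,d(\beta u_j)\rangle
+\beta u_j\Delta w_j\big)\,dV_g\\
&=\int_M\beta|du_j|^2\,dV_g+\cO(1+\|du_j\|).
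\end{align*}
Now $\|du_j\|\to\infty$ by Rellich's theorem, whereas
$\|\chi\,du_j\|=\cO(1)$ by \eqref{eq_cacc} whenever $\chi$ vanishes near
$x_0$. Therefore
$\|du_j\|^{-2}(\Lambda_{cg,0}f_j,f_j)_{\p M}\to\beta(x_0)$. Varying $x_0$,
we find $c|_{\p M}$.

Next, \eqref{eq_conf_2} and Theorem \ref{thm_boundary}, both with
$q=q_c$, give
\begin{equation}
\label{eq_normal}
\big(\Lambda_{g,0}f_j-c^{1/2}\rho\,\Lambda_{cg,0}(f_j/\rho),f_j\big)_{\p M}
=\int_{\p M}\frac{\p_\nu\rho}{\rho}f_j^2\,dS_g+\cO(1),
\end{equation}
where the left hand side is now known. Let $h_j\in(H^2\cap H^1_0)(M)$
solve $\Delta h_j=u_j$. Then $h_j\to0$ weakly in $H^2(M)$, so
$\|\p_\nu h_j\|_{\p M}\to0$. As $(f_j,\p_\nu h_j)_{\p M}=\|u_j\|^2=1$, we
must have $\|f_j\|_{\p M}\to\infty$. Dividing \eqref{eq_normal} by
$\|f_j\|_{\p M}^2$ and letting $j\to\infty$, we find
$(\p_\nu\rho/\rho)(x_0)$.
\end{proof}

\section{Gaussian beams with a quadratic phase}
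\label{app_beams}

We prove Theorem \ref{thm_beams} by the classical construction, following
\cite{DKLS}. Since an error $\cO(\tau^{1/2})$ is allowed, its leading term
suffices.

\emph{Coordinates.} Embed $M_0$ in a closed Riemannian manifold of the
same dimension and prolong $\gamma$. By transversality there is $\delta>0$
such that $\gamma(t)\notin M_0$ for
$t\in[-\delta,\ell+\delta]\setminus[0,\ell]$. Let $m=n-2$, let
$e_1,\dots,e_m$ be a parallel orthonormal frame normal to $\gamma$, and put
\[
\Phi(t,y)=\exp_{\gamma(t)}\Big(\sum_j y_je_j(t)\Big),\qquad
U=(-\delta,\ell+\delta)\times\{y\in\R^m:|y|<\varepsilon\}.
\]
For small $\varepsilon$, the map $\Phi$ is a local diffeomorphism near
$\overline U$. In these Fermi coordinates the metric $G=\Phi^*g_0$ equals
$I+\cO(|y|^2)$. In particular, $G^{tt}=1+S(t)y\cdot y+\cO(|y|^3)$ with
$S(t)$ real and symmetric.

\emph{The beam on $U$.} Solve the matrix equation $\ddot Y+SY=0$ with
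$Y(0)=I$ and $\dot Y(0)=iI$. The Wronskians are constant:
\[
Y^T\dot Y-\dot Y^TY=0,\qquad Y^*\dot Y-\dot Y^*Y=2iI .
\]
By the second identity, $Y\zeta=0$ implies $|\zeta|^2=0$, so $Y$ is
invertible. Set $H=\dot YY^{-1}$ and $\alpha=(\det Y)^{-1/2}$, using a
continuous branch. Then $H$ is symmetric, and
\[
\Im H=(YY^*)^{-1}>0,\qquad \dot H+H^2+S=0,\qquad
2\dot\alpha+\alpha\tr H=0 .
\]
Hence the phase $\Theta=t+\frac12H(t)y\cdot y$ satisfies
\begin{align*}
T_1&:=\langle d\Theta,d\Theta\rangle_G-1
=(\dot H+H^2+S)y\cdot y+\cO(|y|^3)=\cO(|y|^3),\\
T_2&:=2\langle d\Theta,d\alpha\rangle_G+\alpha\Delta_G\Theta
=2\dot\alpha+\alpha\tr H+\cO(|y|)=\cO(|y|),
\end{align*}
where $\langle\cdot,\cdot\rangle_G$ is extended bilinearly. Consequently,
for some $\kappa>0$,
\begin{equation}
\label{eq_residual}
\begin{aligned}
|(\Delta_G+s^2)(e^{is\Theta}\alpha)|
&=|e^{is\Theta}(-s^2T_1\alpha+isT_2+\Delta_G\alpha)|\\
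&\le C(\tau^2|y|^3+\tau|y|+1)\,e^{-\kappa\tau|y|^2}.
\end{aligned}
\end{equation}

Take $\chi\in C_0^\infty(U)$ equal to $1$ near $A=[0,\ell]\times\{0\}$,
and set
\[
w=(\tau/\pi)^{m/4}e^{is\Theta}\alpha\chi,\qquad
B=\supp\chi\cap\Phi^{-1}(M_0).
\]
The compact set $B$ meets $\{y=0\}$ exactly in $A$, so terms containing
derivatives of $\chi$ are exponentially small on $B$. The substitution
$y=\tau^{-1/2}z$ and \eqref{eq_residual} give
\begin{equation}
\label{eq_tube_1}
\|w\|_B=\cO(1),\qquad \|(\Delta_G+s^2)w\|_B=\cO(\tau^{1/2}).
\end{equation}
Moreover, $\pi^{-m/2}\int e^{-(\Im H)z\cdot z}dz=|\det Y|=|\alpha|^{-2}$.
So the same substitution and dominated convergence give
\begin{equation}
\label{eq_tube_2}
\int_B(\psi\circ\Phi)|w|^2\,dV_G\to
\int_0^\ell e^{-2\lambda t}\psi(\gamma(t))\,dt,\qquad\psi\in C(M_0).
\end{equation}

\emph{The beam on $M_0$.} For $h$ supported in $\supp\chi$, let
$\Phi_*h(x)=\sum_{\Phi(\omega)=x}h(\omega)$, $x\in M_0$. Finitely many
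open sets, say $N$, on which $\Phi$ is an injective local isometry cover
$\supp\chi$. By a partition of unity, $\Phi_*$ preserves smoothness and
intertwines the Laplacians, and
\[
|\Phi_*h|^2\le N\,\Phi_*(|h|^2),\qquad
\int_{M_0}\psi\,\Phi_*h\,dV_{g_0}=\int_B(\psi\circ\Phi)\,h\,dV_G .
\]
Define $v_s=\Phi_*w$. Then \eqref{eq_beam_1} follows from
\eqref{eq_tube_1}. By \eqref{eq_tube_2}, the limit \eqref{eq_beam_2} holds
with $\Phi_*(|w|^2)$ in place of $|v_s|^2$. It remains to show that the
sum of cross terms $d_\tau=|v_s|^2-\Phi_*(|w|^2)$ tends to zero in
$L^1(M_0)$.

Suppose that $\gamma(t_1)=\gamma(t_2)$ with $0\le t_1<t_2\le\ell$. The two
velocities are not equal, since otherwise $\gamma$ would be periodic and
never leave $M_0$. They are not opposite, since otherwise $\dot\gamma$
would vanish at $(t_1+t_2)/2$. So they are linearly independent, and
$(t_1,t_2)$ is isolated among such pairs. These pairs form a compact set,
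as $\gamma$ is locally injective. Hence the set $Z\subset M_0$ of
self-intersection points is finite, and so is its preimage in $[0,\ell]$.

Let $V$ be an open neighborhood of $Z$. The pairs $\omega\ne\omega'$ in
$B$ with $\Phi(\omega)=\Phi(\omega')\notin V$ form a compact set, as
$\Phi$ is locally injective, and this set misses $A\times A$. On it
$|y|+|y'|$ is bounded away from zero, so $d_\tau$ is exponentially small
outside $V$. On $V$ we use $|d_\tau|\le N\,\Phi_*(|w|^2)$. The limit
measure in \eqref{eq_tube_2} gives no mass to $Z$, so
$\limsup_{\tau\to\infty}\int_V|d_\tau|\,dV_{g_0}$ tends to zero as $V$
shrinks to $Z$. This proves \eqref{eq_beam_2}. \qed

\end{document}
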